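\documentclass{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ert}{\rtimes_{\eta}}
\newcommand{\dart}[1]{{}^{i}#1}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mon}{Mon}

\begin{document}

\title[The characterization of voltage operations]
{A short proof of the characterization of voltage operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hubard, Moch\'an and Montero characterized voltage operations as the
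operations on premaniplexes that commute with taking quotients of the
universal maniplex. We give a self-contained proof in which both
implications are read from one equation, with no use of derived graphs or
of the theory of coverings. The original statement leaves out two
hypotheses that its proof needs, one on the group action and one on
disconnected premaniplexes. We show that every voltage operation satisfies
both, and that neither can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Many familiar operations on maps and polytopes, such as the dual, the
medial and the prism, replace each flag by a fixed number of new flags and
join these by a rule that does not depend on the given object. Orbani\'c,
Pellicer and Weiss \cite{OPW} used such rules to construct $k$-orbit maps,
and Cunningham, Pellicer and Williams \cite{CPW} used them to compute
connection groups. In \cite{HMM}, Hubard, Moch\'an and Montero record the
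rule in a voltage graph $(\cY,\eta)$ and call the resulting mapping
$\cX\mapsto\cX\ert\cY$ a \emph{voltage operation}.

Which operations arise in this way? The answer given in
\cite[Theorems 5.1 and 7.3]{HMM} involves the universal maniplex $\cU$: an
operation $\oo$ is a voltage operation exactly when $\Aut(\cU)$ acts on
$\oo(\cU)$ so that
\begin{equation}\label{eq:quotients}
  \oo(\cU/\Gamma)\cong\oo(\cU)/\Gamma
  \qquad\text{for every }\Gamma\leq\Aut(\cU).
\end{equation}
We know of no proof other than the original one; the sequel \cite{HMM2}
refers to it for this result.

That proof passes through two intermediate graphs. First $\oo(\cU)$ is
recovered from its quotient as a derived graph $\cY^\eta$, which is an
instance of a theorem of Gross and Tucker \cite[Theorem 2.2.2]{GT}. The
voltages are then moved from the automorphism group of $\cU$ to its
monodromy group, and $\cY^\eta$ is identified with $\cU\ert\cY$
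\cite[Theorem 7.1]{HMM}. Finally, $\cU\ert\cY$ is divided by $\Gamma$
\cite[Theorem 5.1]{HMM}. For the last step one must also check that the
earlier isomorphisms respect the group actions. This check, which is not
written out in \cite{HMM}, is needed: the identity and the dual are
different operations, although both send $\cU$ to a copy of $\cU$.

We shall see that the intermediate graphs, the three theorems and the
check can all be avoided. Choose a flag $\Phi_y$ in each orbit $y$ of
$\oo(\cU)$, and write its $i$-adjacent flag as $\Phi_{y^i}\eta(\dart{y})$.
Multiplied on the right by a coset of $\Gamma$, this equation is already
the definition of $(\cU/\Gamma)\ert\cY$.

The equation itself is classical. It is how voltages are obtained from a
group action in \cite{GT} and, for actions that need not be free, by
Poto\v{c}nik and Toledo \cite{PT}. In the theory of self-similar groups it
is the wreath recursion of a permutational bimodule with respect to a
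basis, and $\cX\ert\cY$ is a tensor product written in that basis (see
Nekrashevych \cite[Sections 2.1--2.3]{Nek}). Our contribution is to show
that the characterization needs nothing beyond this equation, and to
determine its exact hypotheses.

The hypotheses do need attention, because \cite[Theorem 7.3]{HMM} is false
if read literally.\footnote{We refer throughout to the arXiv text of
February 2022, and make no claim about the wording of the journal version.}
Its proof uses that the action on $\oo(\cU)$ is free, and it applies only
to connected premaniplexes, so that the disconnected ones must be operated
on one component at a time. We state both conditions. Since every voltage
operation satisfies them, our theorem covers every operation for which the
conclusion of \cite[Theorem 7.3]{HMM} is true, in all ranks and with no
finiteness assumption.

Sections~\ref{sec:prelim} and~\ref{sec:operations} contain the
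definitions. In Section~\ref{sec:universal} we prove the characterization
(Theorem~\ref{thm:main}). Section~\ref{sec:hyp}, on which that proof does
not depend, shows that neither condition can be dropped and gives two
situations in which freeness is automatic.

\section{Preliminaries}\label{sec:prelim}

\subsection{Premaniplexes}

An \emph{$n$-premaniplex} $\cX$ is a non-empty set of \emph{flags} with
mappings $x\mapsto x^i$, one for each \emph{color} $i\in\{0,\dots,n-1\}$,
such that $x^{ii}=x$ for all $i$, and $x^{ijij}=x$ whenever $|i-j|\geq2$.
It is viewed as a graph in which the \emph{dart} $\dart{x}$, of color $i$,
goes from $x$ to $x^i$. We call the color sequences $(i,i)$, and
$(i,j,i,j)$ with $|i-j|\geq 2$, the \emph{relators}. The axioms say that
every path that follows a relator is closed. The $n$-premaniplex with one
flag is denoted by $\one^n$.

An \emph{isomorphism} is a bijection between flag sets that commutes with
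all the mappings $x\mapsto x^i$. Automorphisms act on the right. If a group
$\Gamma$ acts on $\cX$ by automorphisms, then its orbits form a premaniplex
$\cX/\Gamma$, with $(x\Gamma)^i=x^i\Gamma$. The action is \emph{free} if
only the identity of $\Gamma$ fixes a flag.

\subsection{The universal maniplex}

By the axioms, the group
\[
 \cC=\bigl\langle r_0,\dots,r_{n-1} \bigm|
 r_i^2=1,\ (r_ir_j)^2=1\text{ for }|i-j|\geq2\bigr\rangle
\]
acts on the left of every $n$-premaniplex by $r_ix=x^i$. Its orbits are the
connected components.

The \emph{universal maniplex} $\cU$ has flag set $\cC$, with $g^i=r_ig$.
Its automorphisms are the permutations of $\cC$ that commute with all left
multiplications, that is, the right multiplications. We therefore write
$\cC$ for both of the groups denoted in \cite{HMM} by $\Mon(\cU)$ (acting
on the left) and $\Gamma(\cU)$ (acting on the right).

The flags of $\cU/\Gamma$ are the cosets $g\Gamma$, so $\cU/\Gamma$ is
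connected. Conversely, if $\cX$ is connected and $\Gamma\leq\cC$ is the
stabilizer of a flag $x$, then the orbit--stabilizer bijection
$g\Gamma\mapsto gx$ is an isomorphism from $\cU/\Gamma$ to $\cX$ (compare
\cite{Har} for polytopes).

\section{Voltage operations}\label{sec:operations}

Let $\cY$ be an $m$-premaniplex, and give each of its darts a
\emph{voltage} $\eta(\dart{y})\in\cC$. The voltage of a path
$W=d_1\cdots d_k$ is $\eta(W)=\eta(d_k)\cdots\eta(d_1)$. As in \cite{HMM},
$(\cY,\eta)$ is an \emph{$(n,m)$-voltage operator} if $\eta(W)=1$ whenever
$W$ follows a relator. (For the relator $(i,i)$ this says that inverse
darts have inverse voltages.) For an $n$-premaniplex $\cX$, we then let
$\cX\ert\cY$ be the set $\cX\times\cY$ with the adjacencies
\begin{equation}\label{eq:rule}
  (x,y)^i=\bigl(\eta(\dart{y})\,x,\ y^i\bigr).
\end{equation}
Following a relator changes neither coordinate, so this is an
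$m$-premaniplex. Up to isomorphism, it depends on $\cX$ only through its
isomorphism class.

An \emph{$(n,m)$-operation} $\oo$ associates an $m$-premaniplex $\oo(\cX)$
with every $n$-premaniplex $\cX$. As is implicit in \cite{HMM}, isomorphic
premaniplexes are required to have isomorphic images. We say that $\oo$
\emph{acts componentwise} if $\oo(\cX)\cong\bigsqcup_k\oo(\cX_k)$ for every
$\cX$, where the $\cX_k$ are the connected components of $\cX$. It is a
\emph{voltage operation} if there is a voltage operator $(\cY,\eta)$ with
$\oo(\cX)\cong\cX\ert\cY$ for all $\cX$.

\section{Operations on the universal maniplex}\label{sec:universal}

The characterization can now be proved directly from the definitions.

\begin{thm}\label{thm:main}
For an $(n,m)$-operation $\oo$, the following are equivalent.
\begin{enumerate}
\item[(a)] There is a free action of $\cC=\Aut(\cU)$ on $\oo(\cU)$ by
automorphisms such that $\oo(\cU/\Gamma)\cong\oo(\cU)/\Gamma$ for every
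$\Gamma\leq\cC$.
\item[(b)] There is an $(n,m)$-voltage operator $(\cY,\eta)$ such that
$\oo(\cX)\cong\cX\ert\cY$ for every connected $n$-premaniplex $\cX$.
\end{enumerate}
Moreover, $\oo$ is a voltage operation if and only if it satisfies
\textup{(a)} and acts componentwise.
\end{thm}

\begin{proof}
Assume (a). Let $\cY=\oo(\cU)/\cC$ and choose a flag $\Phi_y$ in each orbit
$y\in\cY$. The flag $(\Phi_y)^i$ lies in the orbit $y^i$, so we can define
$\eta(\dart{y})\in\cC$ by
\begin{equation}\label{eq:key}
  (\Phi_y)^i=\Phi_{y^i}\,\eta(\dart{y}).
\end{equation}
Since $\cC$ acts by automorphisms, repeating \eqref{eq:key} shows that the
colors of a path $W$ from $y$ to $y'$ lead from $\Phi_y$ to
$\Phi_{y'}\eta(W)$. If $W$ follows a relator, this gives
$\Phi_y=\Phi_y\eta(W)$, and $\eta(W)=1$ by freeness. Thus $(\cY,\eta)$ is a
voltage operator.

Let $\Gamma\leq\cC$. By freeness, each flag of $\oo(\cU)/\Gamma$ equals
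$\Phi_y\,g\Gamma$ for exactly one pair
$(g\Gamma,y)\in(\cU/\Gamma)\times\cY$. Multiplying \eqref{eq:key} on the
right by $g\Gamma$ gives
\[
  (\Phi_y\,g\Gamma)^i=\Phi_{y^i}\,\eta(\dart{y})\,g\Gamma,
\]
which is the rule \eqref{eq:rule} for the pair $(g\Gamma,y)$. Hence
\begin{equation}\label{eq:iso}
  \oo(\cU)/\Gamma\cong(\cU/\Gamma)\ert\cY .
\end{equation}
The left side is isomorphic to $\oo(\cU/\Gamma)$, and every connected $\cX$
is isomorphic to some $\cU/\Gamma$. This proves (b).

Assume (b), and identify $\oo(\cU)$ with $\cU\ert\cY$. The action
$(g,y)h=(gh,y)$ is free and commutes with \eqref{eq:rule}. The flags
$\Phi_y=(1,y)$ represent its orbits and satisfy \eqref{eq:key}, so
\eqref{eq:iso} holds as before. This time the right side is isomorphic to
$\oo(\cU/\Gamma)$, which proves (a).

Finally, voltages preserve each component $\cX_k$ of a premaniplex $\cX$,
so $\cX\ert\cY=\bigsqcup_k(\cX_k\ert\cY)$. Therefore an operator as in (b)
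satisfies $\oo(\cX)\cong\cX\ert\cY$ for all $\cX$ exactly when $\oo$ acts
componentwise.
\end{proof}

\section{Freeness and connectivity}\label{sec:hyp}

The statement of \cite[Theorem 7.3]{HMM} asks only for an action satisfying
\eqref{eq:quotients}. The next two examples have such an action, and each
of them lacks just one of our two additional conditions. Neither is a
voltage operation, because a voltage operation multiplies the number of
flags by the constant $|\cY|$. In both we take $m=n\geq1$.

\begin{exam}\label{eg:free}
Let $\oo(\cX)$ be the disjoint union of $\cX$ and one copy of $\one^n$ for
each component of $\cX$. This operation acts componentwise. Let $\cC$ act
on $\oo(\cU)=\cU\sqcup\one^n$ by right multiplication on $\cU$, fixing the
extra flag. This action satisfies \eqref{eq:quotients} and is even
faithful. However, $\oo(\one^n)$ has two flags, while the premaniplex
consisting of two flags swapped by every color has an image with three
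flags.
\end{exam}

\begin{exam}\label{eg:components}
Let $\oo(\cX)=\cX$ if $\cX$ is connected, and $\oo(\cX)=\one^n$ otherwise.
Condition (a) of Theorem~\ref{thm:main} holds, but $\oo$ reduces the number
of flags of $\one^n\sqcup\one^n$.
\end{exam}

In practice there is often no need to verify freeness.

\begin{prop}\label{prop:free}
Let $\oo$ be an $(n,m)$-operation, and let $\cC$ act on $\oo(\cU)$ by
automorphisms so that \eqref{eq:quotients} holds. The action is free in
each of the following cases.
\begin{enumerate}
\item[(i)] The action is faithful and $\oo(\cU)$ is connected.
\item[(ii)] There is an integer $k$ such that $|\oo(\cX)|=k|\cX|$ for every
finite connected $\cX$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $\Phi g=\Phi$ for some flag $\Phi$ and some $g\neq1$. An
automorphism that fixes a flag fixes the adjacent flags, so in case (i) the
element $g$ fixes every flag. This contradicts faithfulness.

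For (ii) we use two standard facts: a Coxeter group of finite rank has a
faithful finite-dimensional real representation \cite[Section 5.4]{Hum},
and a finitely generated linear group is residually finite \cite{Mal}. They
give a subgroup $N$ of finite index in $\cC$ with $g\notin N$. By
\eqref{eq:quotients}, $\cC$ has $|\oo(\one^n)|=k$ orbits on $\oo(\cU)$.
Each splits into at most $[\cC:N]$ orbits of $N$, and the orbit of $\Phi$
splits into fewer, since $\Phi gN=\Phi N$. Thus
$|\oo(\cU/N)|<k\,|\cU/N|$, a contradiction.
\end{proof}

In particular, if $\oo(\one^n)$ is finite and $\oo$ is a voltage operation,
then \emph{every} action satisfying \eqref{eq:quotients} is free.

Equation~\eqref{eq:key} also tells us what \eqref{eq:quotients} implies
when freeness is not assumed. The answer is an analogue of the generalised
covers of \cite{PT}. For $H\leq\cC$ and $x\in\cX$, let $Hx$ denote the
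orbit of $x$ under $H$.

\begin{prop}\label{prop:nonfree}
Let $\oo$ be an $(n,m)$-operation, and let $\cC$ act on $\oo(\cU)$ by
automorphisms so that \eqref{eq:quotients} holds. Put $\cY=\oo(\cU)/\cC$,
choose flags $\Phi_y\in y$ and elements $\eta(\dart{y})$ satisfying
\eqref{eq:key}, and let $H_y\leq\cC$ be the stabilizer of $\Phi_y$. If
$\cX$ is connected, then $\oo(\cX)$ is isomorphic to the premaniplex whose
flags are the pairs $(H_yx,y)$, for $x\in\cX$ and $y\in\cY$, with
\[
  (H_yx,\,y)^i=\bigl(H_{y^i}\,\eta(\dart{y})\,x,\ y^i\bigr).
\]
\end{prop}

\begin{proof}
We may take $\cX=\cU/\Gamma$. We have $\Phi_yg\Gamma=\Phi_yg'\Gamma$ if and
only if $H_yg\Gamma=H_yg'\Gamma$, so
$\Phi_yg\Gamma\mapsto(H_yg\Gamma,y)$ is a bijection from $\oo(\cU)/\Gamma$
onto the set of pairs. Multiplying \eqref{eq:key} on the right by $g\Gamma$
shows that it carries the adjacencies of $\oo(\cU)/\Gamma$ to the stated
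ones, which are therefore well defined.
\end{proof}

\section{Final remarks}

The only choice in the proof of Theorem~\ref{thm:main} is that of the flags
$\Phi_y$. Replacing each $\Phi_y$ by $\Phi_yt_y$, with $t_y\in\cC$,
replaces $\eta(\dart{y})$ by $t_{y^i}^{-1}\,\eta(\dart{y})\,t_y$. This is
the usual passage to an equivalent voltage assignment.

The proof never uses the shape of the relators $(i,j,i,j)$. If they are
deleted from the definitions and from the presentation of $\cC$, it applies
unchanged to the precomplexes considered in \cite[Section 8]{HMM}, which
include the chamber graphs of hypertopes.

\end{document}
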